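\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\rkp}[1]{\operatorname{rank}_{+}^{#1}}

\title{The Exact Price of Rationality in\\ Nonnegative Matrix Factorization}
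\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chistikov, Kiefer, Maru\v{s}i\'c, Shirmohammadi, and Worrell found a rational
matrix whose nonnegative rank is $5$ over $\Q(\sqrt2)$ and $6$ over $\Q$.
We determine how large such a ratio can be. For every real number field~$\K$,
the supremum of the ratio between the nonnegative ranks over $\Q$ and over $\K$
is exactly the degree $[\K:\Q]$. In particular, $6/5$ can be replaced by any
number below $2$, but not by $2$. More generally, for any finite list of
subfields of $\R$, we characterize the proportions that the nonnegative ranks of
a rational matrix over these fields can approach.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{nonnegative matrix factorization} (NMF) of a matrix $M$ over a subfield
$\F$ of $\R$ is an equality $M=W\cdot H$ in which all entries of $W$ and $H$ are
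nonnegative elements of $\F$. The least possible number of columns of $W$ is the
\emph{nonnegative rank of $M$ over $\F$}, written $\rkp{\F}(M)$. Among other
things, it measures the size of linear programs that describe a
polytope~\cite{Yannakakis}, and there $\F$ is the field from which coefficients
may be drawn.

Cohen and Rothblum~\cite{CR} asked whether $\rkp{\Q}(M)=\rkp{\R}(M)$ for every
rational nonnegative matrix $M$. Chistikov et al.~\cite{CKMSW} and
Shitov~\cite{ShitovReview} independently showed that the answer is no. A
quantitative form of the question was raised by Theis in
2013~\cite[Section~3]{Dagstuhl}:
\begin{quote}
``Give a non-trivial bound for
$\mathrm{rk}_{\Q_+}(A)-\mathrm{rk}_{\R_+}(A)$!''
\end{quote}
The same report notes that no nontrivial bound was known for the ratio either.
In this paper we find the optimal bound on the ratio in terms of the field that
the factorization uses. For every real number field $\K$,
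\begin{equation}\label{eq:headline}
  \sup_M \frac{\rkp{\Q}(M)}{\rkp{\K}(M)}=[\K:\Q],
\end{equation}
where $M$ ranges over nonzero rational nonnegative matrices. We obtain
\eqref{eq:headline} from a theorem that compares any finite number of subfields
of $\R$ at once, with no hypothesis on the fields.

\subsection*{Discussion}

The two ranks agree when $\rkp{\R}(M)\le3$, by a result of Kubjas
et al.~\cite{KRS}. The first example of dependence on the field, due to
Shitov~\cite{ShitovField}, has irrational entries. The rational matrix
of~\cite{CKMSW} has nonnegative rank $5$ over $\Q(\sqrt2)$ and $6$ over $\Q$;
for the matrix of~\cite{ShitovReview} the numbers are $19$ and $20$.
Shitov~\cite{ShitovUniv} then proved a universality theorem for NMF, which implies
that any two distinct fields of real algebraic numbers are told apart by the
nonnegative rank of some rational matrix. Dobbins et al.~\cite{DHM} proved
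universality for nested polytopes. These results concern factorizations of
exactly the optimal size, and so they certify a gap of one. Block-diagonal sums
increase the gap but not the ratio, and $6/5$ is the largest ratio that we have
found in the literature.

The upper bound in~\eqref{eq:headline} is a restriction of scalars: we apply to
a factorization a $\Q$-linear map $\K\to\Q$ that is close to the inclusion
$\K\subseteq\R$. Bounds of a similar kind for sums of squares over totally real
fields are due to Hillar~\cite{Hillar} and Quarez~\cite{Quarez}.

For the lower bound we must rule out factorizations that are many times larger
than the optimal one. We do this in two steps. The first concerns the
\emph{ordinary} rank. If $x_1,\dots,x_d$ is a basis of $\K$ over $\Q$, then the
matrices $(\varphi(x_kx_l))_{k,l}$, with $\varphi\colon\K\to\R$ a $\Q$-linear map
and $\varphi(1)=1$, form an affine space defined over~$\Q$. It contains a matrix
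of rank one, while all its rational matrices have rank $d$. For general fields we
use moment matrices instead, together with the flat extension theorem of Curto
and Fialkow~\cite{CF}.

The second step is the main one. It converts the minimum rank in an affine space
into the nonnegative rank of a single matrix, up to a common scale and a small
error, over all fields simultaneously. We superimpose many copies of an unknown
matrix from the space, and prescribe the entries of the sum that do not depend on
the unknown. We show that in any factorization of the resulting partial matrix
almost every copy must be paid for in full. We then eliminate the entries that
are not prescribed. Passing through partial matrices is an idea of
Shitov~\cite{ShitovReview,ShitovUniv}. His gadgets have an additive cost for each
unknown entry, which would destroy the ratio. We use the classical duality of
Reed--Solomon codes to make the unknown entries cancel.

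\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\vone$ for a column vector of ones. For a
vector or a matrix, $\|\cdot\|$ is the largest absolute value of an entry.
The symbols $\F$ and $\K$ always denote subfields of $\R$, and $\F\K$ is the
smallest subfield containing both.

\subsection{Nonnegative Rank}

A \emph{term} is a nonnegative matrix of rank one. Thus $\rkp{\F}(M)$ is the
least number of terms over $\F$ with sum $M$. The support of a term is the
product of a set of rows and a set of columns. Repeating or deleting rows or
columns, or multiplying them by nonnegative elements of $\F$, does not increase
$\rkp{\F}$.

For $m\ge1$, call a matrix $A$ \emph{$m$-small over $\F$} if
$A=\sum_{l=1}^m\alpha_l\beta_l^\top$ for vectors over $\F$ with
$\|\alpha_l\|,\|\beta_l\|\le 1/(m(m+1))$. Then $\|A\|\le1$. The property is
preserved when rows or columns are repeated, deleted, or negated.

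\begin{lemma}\label{lem:small}
If $A$ is $m$-small over $\F$, then $\rkp{\F}(\vone\vone^\top+A)\le m+1$.
\end{lemma}

\begin{proof}
Put $\alpha_0=-\sum_{l=1}^m\alpha_l$, $\beta_0=0$, and
$\bar\beta=\frac1{m+1}\sum_{l=0}^m\beta_l$. Then
\[
 \vone\vone^\top+A=\sum_{l=0}^m
 \Bigl(\frac{\vone}{m+1}+\alpha_l\Bigr)\bigl(\vone+\beta_l-\bar\beta\bigr)^\top,
\]
and all the vectors in parentheses are nonnegative.
\end{proof}

\begin{lemma}\label{lem:near}
Let $Y_0$ be a strictly positive matrix of rank one. Every matrix $Y$ over $\F$
that is sufficiently close to $Y_0$ satisfies $\rkp{\F}(Y)=\rk(Y)$.
\end{lemma}

\begin{proof}
Rescale the rows and columns of $Y$ so that its first row and first column
consist of ones, and write the result as $\vone\vone^\top+A$. Then $A$ has rank
$m=\rk(Y)-1$, and $A\to0$ as $Y\to Y_0$. We may assume $m\ge1$. Choose $i,j$ with
$|A_{i,j}|=\|A\|$, and subtract from $A$ the product of its $j$th column and its
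$i$th row divided by $A_{i,j}$. This lowers the rank by one and at most doubles
the norm. Repeating the step gives $A=\sum_{l=1}^m\alpha_l\beta_l^\top$ over $\F$,
with $\|\beta_l\|\le1$ and $\|\alpha_l\|\le2^m\|A\|$. After moving a factor
$m(m+1)$ from $\beta_l$ to $\alpha_l$, we see that $A$ is $m$-small once $\|A\|$
is small enough. Now apply Lemma~\ref{lem:small}.
\end{proof}

\subsection{Specializations}\label{sec:spec}

The following definitions extend the degree $[\F\K:\F]$ to the case where $\K$
contains transcendental numbers. A \emph{specialization} of $\theta\in\R^n$ is a
point $z\in\CC^n$ such that every rational polynomial that vanishes at $\theta$
also vanishes at $z$. For $\eta>0$ put
\[
 d_\F(\theta,\eta)=\min\bigl\{[\F(z):\F] :
   \text{$z$ is a specialization of $\theta$ and $\|z-\theta\|<\eta$}\bigr\}.
\]
By Tarski's transfer principle, $\theta$ has arbitrarily close specializations
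with real algebraic coordinates. Hence
$1\le d_\F(\theta,\eta)\le d_\Q(\theta,\eta)<\infty$. The number
$d_\F(\theta,\eta)$ does not decrease when $\eta$ is decreased or coordinates are
appended to $\theta$. Define
\[
 \delta(\F,\K)=\sup\bigl\{d_\F(\theta,\eta) : n\ge1,\ \theta\in\K^n,\ \eta>0\bigr\}
 \in\{1,2,\dots,\infty\}.
\]
The choice $z=\theta$ shows that $\delta(\F,\K)\le[\F\K:\F]$. A tuple of algebraic
numbers has only finitely many specializations, so for small $\eta$ this choice
is the only one. Therefore
\begin{equation}\label{eq:delta}
 \delta(\F,\K)=[\F\K:\F]\qquad\text{if $\K$ is algebraic over $\Q$.}
\end{equation}

\subsection{Moment Matrices}

Let $\F[X]_{k}$ be the space of polynomials of degree at most $k$ in
$X=(X_1,\dots,X_n)$. We need the flat extension theorem of Curto and
Fialkow~\cite{CF}, in the form proved over an arbitrary field by Laurent and
Mourrain~\cite[Theorem~1.5]{LM}.

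\begin{lemma}\label{lem:flat}
Let $\Phi\colon\F[X]_{2k+2}\to\F$ be linear. Suppose that the bilinear form
$(f,g)\mapsto\Phi(fg)$ has the same rank $\rho$ on $\F[X]_k$ and on
$\F[X]_{k+1}$. Then $\Phi$ extends to a linear map $\Psi\colon\F[X]\to\F$ such
that $(f,g)\mapsto\Psi(fg)$ has rank $\rho$ on $\F[X]$.
\end{lemma}

\section{Main Result}\label{sec:main}

\begin{theorem}\label{thm:degree}
Let $\K\subseteq\R$ be a number field of degree $d$. Every nonzero rational
nonnegative matrix $M$ satisfies
\[
 \rkp{\Q}(M)\le d\cdot\rkp{\K}(M)-(d-1).
\]
For every $\eps>0$ there is a nonzero matrix $M$ of nonnegative integers with
\[
 \rkp{\Q}(M)\ge(d-\eps)\cdot\rkp{\K}(M).
\]
\end{theorem}

So the supremum in~\eqref{eq:headline} equals $d$, and for $d>1$ it is not
attained. The second assertion is a special case of the following
characterization.

\begin{theorem}\label{thm:profile}
Let $\F_1,\dots,\F_t$ be subfields of $\R$, and let $a_1,\dots,a_t$ be positive
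real numbers. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\eps>0$ there are a matrix $M$ of nonnegative integers and a
number $\lambda>0$ such that
\[
 (1-\eps)\lambda a_i\le\rkp{\F_i}(M)\le(1+\eps)\lambda a_i
 \qquad\text{for all $i\in[t]$.}
\]
\item $a_i\le\delta(\F_i,\F_j)\,a_j$ for all $i,j\in[t]$.
\end{enumerate}
If the fields are algebraic over $\Q$, then \textup{(b)} reads
$a_i\le[\F_i\F_j:\F_i]\,a_j$.
\end{theorem}

\begin{remark}
With $t=2$, the theorem says that the supremum of $\rkp{\F}(M)/\rkp{\K}(M)$ over
rational $M$ is $\delta(\F,\K)$. It is therefore always an integer or infinite,
and it is infinite for $\F=\Q$ and $\K=\R$. The answer depends on how the fields
lie in $\R$. Two distinct conjugates of a totally real non-Galois cubic field are
isomorphic, yet either can be almost twice as expensive as the other.
\end{remark}

\subsection{From Affine Spaces to Nonnegative Rank}

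Both theorems follow from three propositions. The first is the upper bound.

\begin{proposition}\label{prop:upper}
Let $M$ be a rational nonnegative matrix with $\rkp{\K}(M)=r\ge1$. If
$\delta(\F,\K)$ is finite, then $\rkp{\F}(M)\le\delta(\F,\K)(r-1)+1$.
\end{proposition}

The second expresses $d_\F(\theta,\eta)$ as a lower bound on an ordinary rank.

\begin{proposition}\label{prop:moment}
Let $\theta\in\R^n$, $\eta>0$, and $t\ge1$, and let $\kappa>0$ be rational. There
are $x_1,\dots,x_p\in\Q[\theta]\cap[-\kappa,\kappa]$, with $x_1=\kappa$, that have
the following property. Let $U\subseteq\R$ be the $\Q$-linear span of the products
$x_kx_l$. For every $\F$ and every $\Q$-linear map $\varphi\colon U\to\F$, the
matrix $G(\varphi)=(\varphi(x_kx_l))_{k,l\in[p]}$ satisfies
\[
 \varphi(1)\ge1/t\ \text{ and }\ \|G(\varphi)\|\le1
 \quad\Longrightarrow\quad \rk G(\varphi)\ge d_\F(\theta,\eta).
\]
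\end{proposition}

The third is the main technical result. Call $\cL\subseteq\R^{p\times p}$ an
\emph{admissible space} if it is the solution set of a system of (inhomogeneous)
linear equations with rational coefficients, and contains a matrix of norm at
most $1$. Put
\[
 \mu_\F(\cL)=\min\bigl\{\rk(A) : A\in\cL\cap\F^{p\times p},\ \|A\|\le1\bigr\}.
\]
This is well defined, since a nonempty rational polytope has a rational point.

\begin{proposition}\label{prop:transfer}
Let $\cL$ be an admissible space and $0<\eps<1$. There are a rational nonnegative
matrix $M$ and a number $\lambda_0>0$ such that, for every $\F$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item if $\cL$ contains a matrix that is $m$-small over $\F$, then
$\rkp{\F}(M)\le(m+1)\lambda_0$;
\item $\rkp{\F}(M)\ge(1-\eps)(\mu_\F(\cL)-1)\lambda_0$.
\end{enumerate}
\end{proposition}

The first two propositions are proved in Section~\ref{sec:algebra} and the third
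in Section~\ref{sec:transfer}. We now deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The last sentence of the theorem is~\eqref{eq:delta}. If (a) holds and
$\delta(\F_i,\F_j)$ is finite, then Proposition~\ref{prop:upper} gives
$(1-\eps)a_i\le\delta(\F_i,\F_j)(1+\eps)a_j$ for all $\eps\in(0,1)$. This
proves~(b).

Assume (b), and let $0<\eps<1$. For each pair $i,j$, some tuple over $\F_j$ and
some $\eta$ give $d_{\F_i}$ a value of at least $a_i/a_j$, because a finite
supremum of integers is attained. By concatenating tuples and taking the least
$\eta$, we obtain tuples $\theta^j$ over $\F_j$ with
\[
 d_{\F_i}(\theta^j,\eta)\ge a_i/a_j\qquad\text{for all $i,j\in[t]$.}
\]
Let $L$ be large, and put $m_j=\lceil La_j\rceil$, $m=\max_jm_j$, and
$\kappa=1/(m(m+1))$. Apply Proposition~\ref{prop:moment} to each $\theta^j$,
obtaining a space $U_j$ and a map $\varphi\mapsto G_j(\varphi)$. Let $\cL$ consist
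of the block-diagonal matrices with $m_j$ blocks equal to $G_j(\varphi_j)$ for
each $j\in[t]$, where the $\varphi_j\colon U_j\to\R$ range over $\Q$-linear maps
with
\[
 \varphi_1(1)+\dots+\varphi_t(1)=1.
\]
All entries, and the left-hand side of this equation, are rational linear forms
in the values of the $\varphi_j$ on fixed bases. So $\cL$ is defined by rational
linear equations.

Take for $\varphi_i$ the inclusion $U_i\subseteq\R$, and let the other
$\varphi_j$ be zero. The resulting matrix is $m_i$-small over $\F_i$. In
particular, $\cL$ is admissible. On the other hand, let $A\in\cL$ have entries in
$\F_i\cap[-1,1]$. Then every $\varphi_j$ takes values in $\F_i$, and
$\varphi_j(1)\ge1/t$ for some $j$. Hence
$\rk(A)\ge m_j\,d_{\F_i}(\theta^j,\eta)\ge La_i$.
Proposition~\ref{prop:transfer}, applied with $\eps/2$, yields $M$ and
$\lambda_0$ with
\[
 (1-\eps/2)(La_i-1)\lambda_0\le\rkp{\F_i}(M)\le(La_i+2)\lambda_0
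 \qquad\text{for all $i\in[t]$.}
\]
If $L$ is large enough, this gives (a) with $\lambda=L\lambda_0$, after $M$ is
multiplied by a common denominator of its entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By~\eqref{eq:delta} we have $\delta(\Q,\K)=d$. The first assertion is
Proposition~\ref{prop:upper}. The second follows from Theorem~\ref{thm:profile}
with $(\F_1,\F_2)=(\Q,\K)$ and $(a_1,a_2)=(d,1)$.
\end{proof}

\section{Proofs of Propositions~\ref{prop:upper} and~\ref{prop:moment}}
\label{sec:algebra}

\subsection{Restriction of Scalars}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $M=W\cdot H$ be an NMF over $\K$ with $r$ terms, and let $\theta$ list the
entries of $W$ and $H$. Arbitrarily close to $\theta$ there is a specialization
$z$ with $[\F(z):\F]\le\delta(\F,\K)$. It lists the entries of complex matrices
$W',H'$ that satisfy $M=W'\cdot H'$ and vanish wherever $W,H$ do. Put
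$\omega_i=W'_{i,1}$ if $W_{i,1}>0$, and $\omega_i=1$ otherwise. For $z$ close to
$\theta$, each $\omega_i$ is close to a fixed positive number.

The real part is an $\F$-linear map $\F(z)\to\R$. By approximating its values on
a basis, we get an $\F$-linear map $\varphi\colon\F(z)\to\F$ that is as close to
it as we wish on any given finite set. For $k\in[r]$ define a matrix $M^{(k)}$
over $\F$ by
\[
 M^{(k)}_{i,j}=\frac{\varphi(W'_{i,k}H'_{k,j}/\omega_i)}{\varphi(1/\omega_i)}.
\]
Since $M$ is rational, $\sum_kM^{(k)}=M$. Each row of $M^{(k)}$ is obtained by
applying an $\F$-linear functional on $\F(z)$ to the entries of the $k$th row of
$H'$, so $\rk M^{(k)}\le\delta(\F,\K)$. Each row of $M^{(1)}$ is a multiple of
$(\varphi(H'_{1,j}))_j$, so $\rk M^{(1)}\le1$.

The matrix $M^{(k)}$ vanishes outside the support of the term
$(W_{i,k}H_{k,j})_{i,j}$. By choosing first $z$ and then $\varphi$, we can make it
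arbitrarily close to that term. Lemma~\ref{lem:near}, applied on the support,
gives $\rkp{\F}(M^{(k)})=\rk M^{(k)}$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Moment Matrices of Low Rank}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Put $d=d_\Q(\theta,\eta)$. Choose $\ell_0\ge d$ such that the ideal of rational
polynomials vanishing at $\theta$ has generators of degree at most $\ell_0$, and
put $\ell=\ell_0+d$. Let
\[
 \Gamma=\Bigl(1+\frac{1+\|\theta\|}{\eta}\Bigr)^{d},
\]
and fix an integer $\Lambda>\Gamma\,(t/\kappa+\kappa)$. The list $x_1,\dots,x_p$
consists of the following numbers, where $\alpha$ denotes a multi-index:
\begin{itemize}
\item $\kappa$;
\item $b_\alpha\theta^\alpha$ for $|\alpha|\le\ell$, with $b_\alpha\ne0$ rational
and $|b_\alpha\theta^\alpha|\le\kappa$;
\item $\xi_\alpha=\Lambda(\theta^\alpha-c_\alpha)$ for $|\alpha|\le d$, with
$c_\alpha$ rational and $|\xi_\alpha|\le\kappa$.
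\end{itemize}
Then $\theta^\alpha\in U$ for $|\alpha|\le2\ell$. Let $\varphi$ satisfy the two
hypotheses. Since $\kappa\varphi(\xi_\alpha)$ is an entry of $G(\varphi)$, we have
\begin{equation}\label{eq:close}
 \Bigl|\frac{\varphi(\theta^\alpha)}{\varphi(1)}-\theta^\alpha\Bigr|
 =\frac1\Lambda\Bigl|\frac{\varphi(\xi_\alpha)}{\varphi(1)}-\xi_\alpha\Bigr|
 \le\frac{t/\kappa+\kappa}{\Lambda}<\frac1\Gamma
 \qquad\text{for $|\alpha|\le d$.}
\end{equation}

As $d_\F(\theta,\eta)\le d$, we may assume that $\rk G(\varphi)<d$. Define a
linear map $\Phi\colon\F[X]_{2\ell}\to\F$ by
$\Phi(X^\alpha)=\varphi(\theta^\alpha)$, and let $\rho_k$ be the rank of the form
$\Phi(fg)$ on $\F[X]_k$. Then
$1\le\rho_{\ell_0}\le\dots\le\rho_\ell\le\rk G(\varphi)<d$. Hence
$\rho_k=\rho_{k+1}=:\rho$ for some $k$ with $\ell_0\le k<\ell$. Let $\Psi$ be
given by Lemma~\ref{lem:flat} for the restriction of $\Phi$ to $\F[X]_{2k+2}$, and
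put
\[
 \mathfrak a=\{f\in\F[X] : \Psi(fg)=0\text{ for all }g\in\F[X]\}.
\]
This is an ideal of codimension $\rho$. The form already has rank $\rho$ on
$\F[X]_k$, so $\F[X]=\F[X]_k+\mathfrak a$. If $f$ is one of the chosen generators,
then $\Psi(fX^\alpha)=\varphi(f(\theta)\theta^\alpha)=0$ for $|\alpha|\le k$, and
hence $f\in\mathfrak a$. Thus every complex zero $z$ of $\mathfrak a$ is a
specialization of $\theta$, and $[\F(z):\F]\le\rho\le\rk G(\varphi)$. It remains to
show that $\|z-\theta\|<\eta$ for one of these zeros.

Suppose not. The algebra $\CC[X]/\mathfrak a\CC[X]$ has dimension $\rho$. A
composition series of it gives zeros $z^1,\dots,z^\rho$ of $\mathfrak a$, possibly
repeated, such that the product of their maximal ideals lies in
$\mathfrak a\CC[X]$. For each $s\in[\rho]$ choose a coordinate $i$ with
$|\theta_i-z^s_i|\ge\eta$, and put
\[
 P_s=1+\frac{X_i-\theta_i}{\theta_i-z^s_i}.
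\]
Then $P_s(z^s)=0$, so $P=P_1\cdots P_\rho$ lies in $\mathfrak a\CC[X]$. Its degree
is at most $d$. Extending $\Phi$ and $\Psi$ linearly over $\CC$, we get
$\Phi(P)=\Psi(P)=0$, whereas $P(\theta)=1$. But the absolute values of the
coefficients of $P$ sum to at most $\Gamma$, so \eqref{eq:close} gives
$|\Phi(P)/\varphi(1)-P(\theta)|<1$. This is a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:transfer}}\label{sec:transfer}

Fix an admissible space $\cL\subseteq\R^{p\times p}$, and write $\mu_\F$ for
$\mu_\F(\cL)$. Choose an integer $h\ge1$ such that $\cL$ is defined by equations of
the form
\begin{equation}\label{eq:defining}
 \sum_{x,y\in[p]}\nu_{x,y}A_{x,y}=\gamma,
 \qquad \nu_{x,y}\in\{-h,\dots,h\},\quad\gamma\in\Q .
\end{equation}
Put $\Delta=p^2h$. In Section~\ref{sec:extract} we show how to extract a low-rank
element of $\cL$ from a large family of low-rank matrices. In
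Section~\ref{sec:partial} we build a partial matrix such that any short
factorization of it supplies such a family. In Section~\ref{sec:fill} we pass from
the partial matrix to an ordinary one.

\subsection{Extracting a Matrix of the Space}\label{sec:extract}

In the next lemma, one should think of $T_e(u,v)$ as a guess for $A_{u_e,v_e}$. The
guess may depend on all coordinates of $u$ and $v$, and it need only be consistent
with the other guesses made for the same pair $(u,v)$.

\begin{lemma}\label{lem:extract}
Let $I$ be a set of size $\Delta^p$, and let $\rho<p$. For each $e\in I$, let $T_e$
be a matrix of rank at most $\rho$, with rows and columns indexed by $[p]^I$ and
entries in $\F\cap[-1,1]$. Suppose that for all $u,v\in[p]^I$,
$\sigma\in\{-1,0,1\}^I$, and $\gamma\in\Q$,
\begin{equation}\label{eq:consistent}
 \sum_{e\in I}\sigma_eA_{u_e,v_e}=\gamma\ \text{ for all $A\in\cL$}
 \quad\Longrightarrow\quad
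 \sum_{e\in I}\sigma_eT_e(u,v)=\gamma .
\end{equation}
Then $\mu_\F\le\rho$.
\end{lemma}

\begin{proof}
A special case of~\eqref{eq:consistent} is
\begin{equation}\label{eq:tie}
 (u_e,v_e)=(u_{e'},v_{e'})\quad\Longrightarrow\quad T_e(u,v)=T_{e'}(u,v).
\end{equation}
Regard $I$ as the set of leaves of a complete $\Delta$-ary tree of depth $p$, and
identify each node with the set of leaves below it. For a node $V$, let $\cX_V$ be
the set of tuples in $[p]^I$ that are constant on $V$. By~\eqref{eq:tie}, all $T_e$
with $e\in V$ have the same restriction to $\cX_V\times\cX_V$. Let $\rho(V)$ be
the rank of this restriction. If $V'$ is a child of $V$, then
$\cX_V\subseteq\cX_{V'}$, and so $\rho(V)\le\rho(V')$. If every internal node had
a child of strictly larger rank, we could descend to a leaf of rank at least $p$.
Hence there is a node $V$ whose children $V_1,\dots,V_\Delta$ all satisfy
$\rho(V_k)=\rho(V)$.

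Choose $R,S\subseteq\cX_V$ that index the rows and columns of a nonsingular
submatrix $Z$ of order $\rho(V)$ in the common restriction. Pick a leaf
$e_k\in V_k$ for each $k$. Since $\rho(V_k)=\rho(V)$,
\begin{equation}\label{eq:skeleton}
 T_{e_k}(u,v)=T_{e_k}(u,S)\cdot Z^{-1}\cdot T_{e_k}(R,v)
 \qquad\text{for all $u,v\in\cX_{V_k}$.}
\end{equation}
(If $\rho(V)=0$, such products are read as zero.)

Now fix $u,v\in[p]^I$ that take constant values $x_k,y_k$ on each $V_k$, in such a
way that $(x_k,y_k)$ runs through each element of $[p]^2$ exactly $h$ times. The
tuples in $S$ are constant on $V$. So by~\eqref{eq:tie}, the row vector
$T_{e_k}(u,S)$ depends only on $x_k$; call it $w_{x_k}$. Likewise the column vector
$T_{e_k}(R,v)$ depends only on $y_k$; call it $w'_{y_k}$. Define
$A^*_{x,y}=w_xZ^{-1}w'_y$. Then $\rk(A^*)\le\rho$, and~\eqref{eq:skeleton} gives
\[
 A^*_{x_k,y_k}=T_{e_k}(u,v)\qquad\text{for all $k\in[\Delta]$.}
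\]
In particular, the entries of $A^*$ lie in $\F\cap[-1,1]$. Since each pair occurs
$h$ times, the left-hand side of any equation~\eqref{eq:defining} can be written as
$\sum_k\sigma_{e_k}A_{x_k,y_k}$ with $\sigma_{e_k}\in\{-1,0,1\}$.
By~\eqref{eq:consistent}, $A^*$ satisfies the equation. Hence $A^*\in\cL$.
\end{proof}

\subsection{A Partial Matrix}\label{sec:partial}

Let $D$ and $q$ be positive integers. We use the following sets of row and column
indices:
\[
 \cA=[q]^D\times[p]^D\times\{-1,1\}^D,\qquad \cB=[q]^D\times[p]^D .
\]
We call $i\in[q]^D$ the \emph{address} of a row $(i,u,\sigma)$ or of a column
$(i,v)$. For two addresses, put $J(i,j)=\{e\in[D] : i_e=j_e\}$. Define a matrix
$N$, and a matrix $B^A$ for each $A\in\cL$, by
\[
 N_{(i,u,\sigma),(j,v)}=|J(i,j)|,\qquad
 B^A_{(i,u,\sigma),(j,v)}=\sum_{e\in J(i,j)}\sigma_eA_{u_e,v_e}.
\]
Let $\Omega\subseteq\cA\times\cB$ be the set of positions at which $B^A$ does not
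depend on $A\in\cL$, and let $B\colon\Omega\to\R$ give the common values. Since
$\cL$ contains a rational matrix of norm at most $1$, the values of $B$ are
rational and $|B|\le N$ on $\Omega$. A \emph{completion} of $N+B$ is a nonnegative
matrix that agrees with $N+B$ on $\Omega$. Every completion vanishes where
$J(i,j)$ is empty.

A \emph{layer} is a pair $(e,z)\in[D]\times[q]$, and an address $i$ \emph{contains}
this layer if $i_e=z$. The matrix $N+B^A$ is a sum of $Dq$ pieces, one for each
layer. The piece for $(e,z)$ has the entry $1+\sigma_eA_{u_e,v_e}$ where both
addresses contain $(e,z)$, and is zero elsewhere.

\begin{lemma}\label{lem:partial}
For every $\eps\in(0,1)$ there are $D$ and $q$ such that, for every $\F$, every
completion $C$ of $N+B$ over $\F$ satisfies
$\rkp{\F}(C)\ge(1-\eps)(\mu_\F-1)Dq$.
\end{lemma}

We prepare the proof with three claims, which hold for all $D$ and $q$. Let a
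completion $C$ be a sum of $s$ terms over $\F$. Since $\mu_\F\le p$, we may assume
that
\[
 \mu_\F\ge2\qquad\text{and}\qquad s\le pDq .
\]
Call a term \emph{pure} if some layer is contained in the addresses of all its
nonzero rows and all its nonzero columns. Assign each pure term to one such layer.
The first claim says that the other terms are rarely seen.

\begin{claim}\label{c:impure}
Let $i,j$ be random addresses such that the $D$ pairs $(i_e,j_e)$ are independent,
and each $i_e$ and each $j_e$ is uniform on $[q]$. A term that is not pure has a
nonzero entry with addresses $(i,j)$ with probability at most $D^2/q^2$.
\end{claim}

\begin{proof}
Let $\cX$ and $\cY$ be the sets of addresses of the nonzero rows and of the nonzero
columns of the term. Each member of $\cX$ agrees with each member of $\cY$ in some
coordinate. Fix $j^*\in\cY$. As the term is not pure, for each $e\in[D]$ there is
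$k^e\in\cX\cup\cY$ with $k^e_e\ne j^*_e$. Take $k^e$ from $\cY$ whenever possible.

Suppose that $(i,j)\in\cX\times\cY$. Then $i_e=j^*_e$ for some $e$. If
$k^e\in\cY$, then $i$ agrees with $k^e$ in a coordinate $e'\ne e$. Otherwise
$k^e\in\cX$, and every member of $\cY$ has $e$th coordinate $j^*_e$. In that case
$j$ agrees with $k^e$ in a coordinate $e'\ne e$. For given $e$ and $e'$, either
event prescribes the values of two independent uniform coordinates, and so has
probability $1/q^2$.
\end{proof}

Call a layer \emph{cheap} if at most $\mu_\F-2$ terms are assigned to it. Let
$C_{e,z}$ be the sum of the terms assigned to $(e,z)$, minus the all-ones matrix.
Its entries are at least $-1$. If the layer is cheap, then
$\rk C_{e,z}\le\mu_\F-1\le p-1$.

A \emph{relation} consists of a nonempty set $J\subseteq[D]$, tuples
$u,v\in[p]^D$ and $\sigma\in\{-1,1\}^D$, and a number $\gamma$, such that
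$\sum_{e\in J}\sigma_eA_{u_e,v_e}=\gamma$ for all $A\in\cL$. There are at most
$(4p^2)^D$ relations, whatever the value of $q$. An address $i$ \emph{violates}
the relation if the layers $(e,i_e)$ with $e\in J$ are all cheap, and the entry of
$\sum_{e\in J}C_{e,i_e}$ in row $(i,u,\sigma)$ and column $(i,v)$ differs
from~$\gamma$.

\begin{claim}\label{c:violate}
For every integer $\ell\ge1$, a uniformly random address violates a given relation
with probability at most
\[
 \frac{pD}{\ell}+\frac{\ell^2(D+pD^3)}{q}.
\]
\end{claim}

\begin{proof}
Choose addresses $i^1,\dots,i^\ell$ as follows. For $e\in J$ they share a uniformly
random coordinate $z_e$. Their other coordinates are uniform, and all these choices
are independent. Call the outcome \emph{clean} if, for all $k\ne l$, we have
$J(i^k,i^l)=J$ and every term with a nonzero entry at addresses $(i^k,i^l)$ is pure.
By Claim~\ref{c:impure}, the outcome fails to be clean with probability at most
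\[
 \ell^2\Bigl(\frac Dq+\frac{sD^2}{q^2}\Bigr)\le\frac{\ell^2(D+pD^3)}{q}.
\]

We show that in a clean outcome $i^k$ violates the relation for at most $pD$
indices $k$. We may assume that the layers $(e,z_e)$, $e\in J$, are all cheap. Let
$E_{k,l}$ be the entry of $\sum_{e\in J}C_{e,z_e}$ in row $(i^k,u,\sigma)$ and column
$(i^l,v)$, minus $\gamma$. Then $\rk(E)\le|J|(p-1)+1\le pD$. For $k\ne l$, this
position lies in $\Omega$, and $C$ has the entry $|J|+\gamma$ there. Every term that
contributes to it is pure, and so is assigned to one of the layers $(e,z_e)$,
$e\in J$. Hence $E_{k,l}=0$. Thus $E$ is diagonal, and at most $pD$ of its diagonal
entries are nonzero.

Each $i^k$ is uniformly distributed. The claim follows by taking the expectation of
the fraction of violating indices.
\end{proof}

\begin{claim}\label{c:few}
An address that violates no relation contains fewer than $2\Delta^p$ cheap layers.
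\end{claim}

\begin{proof}
Suppose that $i$ is a counterexample. Choose disjoint sets $I,\bar I\subseteq[D]$ of
size $\Delta^p$ such that $(e,i_e)$ is cheap for all $e\in I\cup\bar I$, and fix a
bijection $e\mapsto\bar e$ from $I$ to $\bar I$. Extend each $u\in[p]^I$ to
$\tilde u\in[p]^D$ by setting $\tilde u_{\bar e}=u_e$ for $e\in I$, and setting the
coordinates outside $I\cup\bar I$ to $1$. Let $\sigma^*$ be $-1$ on $\bar I$ and $1$
elsewhere. For $e\in I\cup\bar I$ and $u,v\in[p]^I$, let $T_e(u,v)$ be the entry of
$C_{e,i_e}$ in row $(i,\tilde u,\sigma^*)$ and column $(i,\tilde v)$.

Each $T_e$ has rank at most $\mu_\F-1$ and entries at least $-1$. The relations with
$J=\{e,\bar e\}$ and $\gamma=0$ give $T_{\bar e}=-T_e$, so all entries lie in
$[-1,1]$. For a nonzero $\sigma\in\{-1,0,1\}^I$, the premise
of~\eqref{eq:consistent} says that
\[
 J=\{e : \sigma_e=1\}\cup\{\bar e : \sigma_e=-1\},
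\]
together with $\tilde u,\tilde v,\sigma^*$, and $\gamma$, is a relation. As $i$ does
not violate it, the conclusion of~\eqref{eq:consistent} holds.
Lemma~\ref{lem:extract} now gives $\mu_\F\le\mu_\F-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Choose $D\ge4\Delta^p/\eps$. Then choose $\ell$, and after it $q$, so large that
the bound in Claim~\ref{c:violate} is at most $\frac\eps2(4p^2)^{-D}$. These choices
do not depend on $\F$ or $C$. A random address violates some relation with
probability at most $\eps/2$. By Claim~\ref{c:few}, the expected number of cheap
layers that it contains is at most $2\Delta^p+\eps D/2\le\eps D$. Each layer is
contained in it with probability $1/q$, so at most $\eps Dq$ layers are cheap. Each
of the other layers has at least $\mu_\F-1$ terms assigned to it. Therefore
$s\ge(1-\eps)(\mu_\F-1)Dq$.
\end{proof}

\subsection{Eliminating the Unspecified Entries}\label{sec:fill}

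The next lemma uses only that $N$ and $B$ are rational, that $N\ge0$, and that
$|B|\le N$ on $\Omega$. An \emph{extension} of $B$ is a matrix $\widehat B$ on
$\cA\times\cB$ that agrees with $B$ on $\Omega$ and satisfies $|\widehat B|\le N$
everywhere.

\begin{lemma}\label{lem:fill}
For every even $n\ge4$ there is a rational nonnegative matrix $M$ such that, for
every $\F$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for every extension $\widehat B$ of $B$ over $\F$,
\begin{equation}\label{eq:doubled}
 \rkp{\F}(M)\le n^{|\cA|}\cdot\rkp{\F}
 \begin{pmatrix}N+\widehat B&N-\widehat B\\N-\widehat B&N+\widehat B\end{pmatrix};
\end{equation}
\item there is a completion $C$ of $N+B$ over $\F$ with
$\rkp{\F}(M)\ge(n-1)^{|\cA|}\cdot\rkp{\F}(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\{0,\dots,n-1\}$, and call a subset of $P$ \emph{large} if it has exactly
$n/2+1$ elements. For $S\subseteq P$ and $z\in P$ put
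\[
 f_S(z)=\prod_{z'\in P\setminus S}(z-z'),\qquad
 g_S(z)=(-1)^z\binom{n-1}{z}f_S(z).
\]
Both functions have support $S$. If $S$ and $T$ are large, then $f_Sf_T$ is a
polynomial of degree $n-2$. Its $(n-1)$st finite difference vanishes, that is,
\begin{equation}\label{eq:orth}
 \sum_{z\in P}f_S(z)g_T(z)=0 .
\end{equation}

A row of $M$ is given by an element $a\in\cA$, a sign, and a family
$(S_e)_{e\in\cA}$ of subsets of $P$, where $S_a$ is large and the other $S_e$ are
singletons. A column is given by an element $b\in\cB$, a sign, and a family
$(T_e)_{e\in\cA}$, where $T_e$ is a singleton if $(e,b)\in\Omega$ and is large
otherwise. To the row and the column we attach the functions
\[
 f(k)=\pm\prod_{e\in\cA}f_{S_e}(k_e),\qquad
 g(k)=\pm\prod_{e\in\cA}g_{T_e}(k_e)\qquad(k\in P^{\cA}),
\]
each with its own sign. The corresponding entry of $M$ is
\begin{equation}\label{eq:M}
 \sum_{k\in P^{\cA}}\Bigl(|f(k)g(k)|\,N_{a,b}+f(k)g(k)\,\widehat B_{a,b}\Bigr),
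\end{equation}
where $\widehat B$ is any extension of $B$. If $(a,b)\notin\Omega$, then $S_a$ and
$T_a$ are both large, and $\sum_kf(k)g(k)=0$ by~\eqref{eq:orth}. So $M$ does not
depend on the extension. The extension by zeros shows that $M$ is rational and
nonnegative.

For fixed $k$, the summands in~\eqref{eq:M} form a matrix that arises from the block
matrix in~\eqref{eq:doubled} by repeating rows and columns and multiplying them by
nonnegative rationals. This proves (1).

For (2), write $M$ as a sum of $s=\rkp{\F}(M)$ terms over $\F$. A \emph{test} is a
pair $(k,U)$, where $k\in P^{\cA}$ and $U=(U_e)_{e\in\cA}$ is a family of large sets
with $k_e\in U_e$. A test selects one row of $M$ for each $a\in\cA$, and one column
for each $b\in\cB$. Namely, in coordinate $e$ we use $U_e$ where a large set is
required and $\{k_e\}$ where a singleton is required, and we choose the signs so
that $f(k)>0$ and $g(k)>0$. If $(a,b)\in\Omega$, then in every coordinate one of
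$S_e,T_e$ is $\{k_e\}$. So the selected entry at $(a,b)$ equals
$f(k)g(k)(N_{a,b}+B_{a,b})$.

Call a term \emph{active} in the test if it is nonzero at the selected entry for
some $(a,b)\in\Omega$. Restrict the active terms to the selected rows and columns,
and divide each row and column by its value $f(k)$ or $g(k)$. The resulting matrices
sum to a completion of $N+B$. It therefore suffices to find a test with at most
$s/(n-1)^{|\cA|}$ active terms. We show that each term is active in a uniformly
random test with probability at most $(n-1)^{-|\cA|}$.

Suppose that a term is active in $(k,U)$ at $(a,b)$, and in $(k',U')$ at $(a',b')$.
We claim that $k'_e\in U_e$ for all $e$. The support of the term is a product set.
So $M$ is positive where row $a'$ of the second test meets column $b$ of the first,
and where row $a$ of the first test meets column $b'$ of the second.
By~\eqref{eq:M}, a positive entry requires $S_e\cap T_e\ne\emptyset$ for all $e$. If
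$e\ne a'$, then row $a'$ of the second test has the set $\{k'_e\}$ in coordinate
$e$. If $e=a'$, then column $b'$ of the second test has this set, because
$(a',b')\in\Omega$. All sets that the first test uses in coordinate $e$ lie in
$U_e$, so the claim follows.

Fix a term, and let $Z_e$ be the set of values $k'_e$ over all tests $(k',U')$ in
which it is active. By the claim, the term can be active in $(k,U)$ only if
$k_e\in Z_e\subseteq U_e$ for all $e\in\cA$. For a random test these $|\cA|$ events
are independent. If $|Z_e|=j\ge1$, the event for $e$ has probability
\[
 \pi_j=\frac jn\prod_{l=1}^{j-1}\frac{n/2+1-l}{n-l}.
\]
We have $\pi_1=1/n$ and $\pi_2=1/(n-1)$. For $2\le j\le n/2$,
\[
 \frac{\pi_{j+1}}{\pi_j}=\frac{j+1}{j}\cdot\frac{n/2+1-j}{n-j}
 \le\frac32\cdot\frac12<1,
\]
and $\pi_j=0$ for $j>n/2+1$. So each of the events has probability at most
$1/(n-1)$, as required.
\end{proof}

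\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Take $D$ and $q$ from Lemma~\ref{lem:partial} for $\eps/2$. Choose an even $n\ge4$
with $(1-1/n)^{|\cA|}\ge1-\eps/2$. Let $M$ be the matrix of Lemma~\ref{lem:fill},
and put $\lambda_0=Dq\,n^{|\cA|}$.

Let $A\in\cL$ be $m$-small over $\F$. Then $B^A$ is an extension of $B$ over $\F$.
For $\widehat B=B^A$, the block matrix in~\eqref{eq:doubled} is a sum of $Dq$
pieces, one for each layer. Apart from zero rows and columns, each piece has the
form $\vone\vone^\top+A'$, where $A'$ arises from $A$ by repeating and negating rows
and columns. Lemmas~\ref{lem:small} and~\ref{lem:fill}(1) give
$\rkp{\F}(M)\le(m+1)\lambda_0$. This proves (1).

Assertion (2) is trivial if $\mu_\F\le1$. Otherwise Lemmas~\ref{lem:fill}(2)
and~\ref{lem:partial} give
\[
 \rkp{\F}(M)\ge(n-1)^{|\cA|}(1-\eps/2)(\mu_\F-1)Dq
 \ge(1-\eps)(\mu_\F-1)\lambda_0 .\qedhere
\]
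\end{proof}

\section{Conclusions}

Replacing an NMF over a real number field of degree $d$ by a rational one costs at
most a factor of $d$, and for no field can this constant be lowered. More generally,
the pairwise inequalities $\rkp{\F}\le\delta(\F,\K)\cdot\rkp{\K}$ are, in the limit,
the only constraints on the proportions between nonnegative ranks over different
fields.

Our matrices are very large, and we have made no attempt to economize. It would be
interesting to know the least value of $\rkp{\K}(M)$ at which a ratio of $d-\eps$
occurs. The construction also gives no control over the ordinary rank of $M$. We do
not know whether the supremum in~\eqref{eq:headline} stays the same when $M$ is
restricted to matrices of a fixed rank, such as three or four.

\begin{thebibliography}{99}

\bibitem{Dagstuhl}
L.~Beasley, T.~Lee, H.~Klauck, and D.~O. Theis,
\emph{Dagstuhl Report 13082: Communication complexity, linear optimization, and
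lower bounds for the nonnegative rank of matrices}, arXiv:1305.4147, 2013.

\bibitem{CKMSW}
D.~Chistikov, S.~Kiefer, I.~Maru\v{s}i\'c, M.~Shirmohammadi, and J.~Worrell,
\emph{Nonnegative matrix factorization requires irrationality},
SIAM J. Appl. Algebra Geom., 1 (2017), pp.~285--307.

\bibitem{CR}
J.~E. Cohen and U.~G. Rothblum,
\emph{Nonnegative ranks, decompositions, and factorizations of nonnegative
matrices}, Linear Algebra Appl., 190 (1993), pp.~149--168.

\bibitem{CF}
R.~E. Curto and L.~A. Fialkow,
\emph{Solution of the truncated complex moment problem for flat data},
Mem. Amer. Math. Soc., 119 (1996), no.~568.

\bibitem{DHM}
M.~G. Dobbins, A.~Holmsen, and T.~Miltzow,
\emph{A universality theorem for nested polytopes}, arXiv:1908.02213, 2019.

\bibitem{Hillar}
C.~J. Hillar,
\emph{Sums of squares over totally real fields are rational sums of squares},
Proc. Amer. Math. Soc., 137 (2009), pp.~921--930.

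\bibitem{KRS}
K.~Kubjas, E.~Robeva, and B.~Sturmfels,
\emph{Fixed points of the EM algorithm and nonnegative rank boundaries},
Ann. Statist., 43 (2015), pp.~422--461.

\bibitem{LM}
M.~Laurent and B.~Mourrain,
\emph{A sparse flat extension theorem for moment matrices}, arXiv:0812.2563, 2008.

\bibitem{Quarez}
R.~Quarez,
\emph{Bounding the rational sums of squares over totally real fields},
arXiv:0907.2336, 2009.

\bibitem{ShitovField}
Y.~Shitov, \emph{Nonnegative rank depends on the field}, arXiv:1505.01893, 2015.

\bibitem{ShitovUniv}
Y.~Shitov, \emph{A universality theorem for nonnegative matrix factorizations},
arXiv:1606.09068, 2016.

\bibitem{ShitovReview}
Y.~Shitov,
\emph{The nonnegative rank of a matrix: Hard problems, easy solutions},
SIAM Rev., 59 (2017), pp.~794--800.

\bibitem{Yannakakis}
M.~Yannakakis,
\emph{Expressing combinatorial optimization problems by linear programs},
J. Comput. System Sci., 43 (1991), pp.~441--466.

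\end{thebibliography}

\end{document}
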